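\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,bussproofs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\rd}[1]{\llbracket #1\rrbracket}
\newcommand{\DLE}{\mathrm{D.LE}}
\newcommand{\DDLE}{\mathrm{D.DLE}}
\newcommand{\Ups}{\Upsilon}
\newcommand{\RLab}[1]{\RightLabel{\footnotesize #1}}
\newcommand{\BDIA}{\hat{\blacklozenge}}
\newcommand{\MAND}{\mathbin{\hat{\otimes}}}
\newcommand{\RARR}{\mathbin{\check{\to}}}
\newcommand{\AOR}{\mathbin{\check{\vee}}}

\title{A short proof of the syntactic completeness\\ of proper display calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

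\begin{abstract}
The algorithm ALBA turns analytic inductive axioms into analytic structural rules of proper display calculi. Chen, Greco, Palmigiano and Tzimoulis proved that the resulting calculi are \emph{syntactically complete}: in every signature of normal (distributive) lattice expansions, each such axiom has an effectively computable cut-free derivation in \emph{pre-normal form} from its own rules. Their proof computes the rules in closed form, and then derives their premises by induction on the dependency order of the variables. We give a shorter proof of the full theorem, which needs neither step. We read each inequality handled by ALBA as a set of sequents, and check that every step of the algorithm preserves the derivability of these sequents. Under this reading, the elimination of a variable is an inclusion of sets. The argument applies to every successful run, whatever the order of its steps.
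\end{abstract}

\tableofcontents

\section{Introduction}

\emph{Analytic} rules are structural rules which can be added to a calculus without disturbing cut elimination. Algorithms converting axioms into analytic rules are known for several proof-theoretic formalisms. For each of them, one has to show that the extended calculus derives the axiom one started from. This paper concerns that problem for \emph{proper display calculi} \cite{Belnap,Wansing}. We begin with the closest earlier work.

In \cite{Kracht}, Kracht identifies the axioms of classical tense logic which are captured by analytic display rules. In \cite{CGT}, for sequent and hypersequent calculi, and in \cite{CR}, for display calculi, axioms are converted into rules by a chain of transformations, each of which is an equivalence in the presence of Cut. A cut-free derivation of the axiom is then supplied by the cut elimination theorem, which does not describe its shape. In \cite{MASSA}, an algorithm for labelled calculi of classical modal logic produces a rule together with a cut-free derivation of the input formula.

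In \cite{GMPTZ}, the correspondence algorithm ALBA (cf.~\cite{CP}) is used to compute rules for the \emph{analytic inductive} axioms in the logics of normal distributive lattice expansions (DLE-logics). The non-distributive case (LE-logics) is treated in \cite{GJLPT}. In these papers, axioms and rules are shown to be equivalent by semantic means.

In \cite{CGPT}, Chen, Greco, Palmigiano and Tzimoulis construct a cut-free derivation of each analytic inductive axiom from its rules. This derivation is in \emph{pre-normal form}: roughly, non-invertible rules are used above the new structural rules, and invertible rules below them. Their proof first describes the output of a run of ALBA in closed form, by means of iterated residuals and of minimal valuations defined by recursion on the dependency order of the variables \cite[Definition 2.15, Lemma 4.8]{CGPT}. The premises of the rules are then derived by a second induction on that order \cite[Theorem 4.10]{CGPT}. The argument rests on separate derivability results for definite formulas, for non-definite PIA and Skeleton formulas, and for iterated residuals \cite[Section 3]{CGPT}.

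\medskip

We prove the same theorem without computing the rules. We assign to each term a set of structures, its \emph{readings}, and hence to each inequality a set of sequents. The essential choice is that a letter $p$ in precedent position may be read as \emph{any} structure $\Pi$ such that $\Pi\vdash p$ has a derivation of the kind allowed above the new rules, and dually in succedent position. The readings of the inequalities from which ALBA starts have derivations of this kind. Distribution and splitting leave the readings unchanged, residuation changes them by a display postulate, and the Ackermann rule can only remove some of them. So the readings of the final inequalities are derivable, and these are the required premises.

The theorem, the notion of pre-normal form, and the plan of instantiating the rules with the PIA subformulas of the axiom are due to \cite{CGPT}. Interpreting a letter as the set of structures which derive it is the device of Okada's semantic cut elimination \cite{Okada}, developed for LE-logics in \cite{GJLPT}. Lemmas \ref{lem:pia} and \ref{lem:skeleton} correspond to \cite[Propositions 3.6 and 3.12]{CGPT} and to the two phases of a focused proof \cite{Andreoli}; each is proved here by one structural induction. What we add is the use of readings as an invariant of ALBA (Lemma \ref{lem:invariant}).

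\paragraph{Structure of the paper}
Section \ref{sec:prelim} recalls the notions which occur in the statement of the theorem. Section \ref{sec:properties} defines readings and relates them to the introduction rules. Section \ref{sec:completeness} proves the invariance lemma and the theorem, and Section \ref{sec:conclusions} concludes. No result of the papers cited above is assumed in the proofs.

\section{Preliminaries}\label{sec:prelim}

The notions of this section are those of \cite[Sections 2 and 4.2]{CGPT}. We write them with signs, so that order-dual cases, as well as the LE and DLE settings, can be treated together.

\subsection{Languages and signs}

The letter $s$ ranges over the signs $+$ and $-$, which are multiplied as usual and also stand for the order-types $1$ and $\partial$. We put
\[
\vee^{+}:=\vee,\qquad \vee^{-}:=\wedge,\qquad \bot^{+}:=\bot,\qquad \bot^{-}:=\top .
\]
We write $\bigvee^{s}_k t_k$ for a finite iteration of $\vee^s$, the empty one being $\bot^s$. The expression $A\vdash^{+}B$ means $A\vdash B$, and $A\vdash^{-}B$ means $B\vdash A$. The same convention applies to $\le^s$.

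Fix disjoint sets $\mathcal F$ and $\mathcal G$ of connectives, each connective $h$ having an arity $n\ge0$ and an order-type $\varepsilon_h\in\{+,-\}^n$. \emph{Formulas} are built from proposition letters $p,q,\dots$ with $\wedge,\vee,\top,\bot$ and these connectives. Both $\wedge$ and $\vee$ have order-type $(+,+)$. The \emph{operators} and their \emph{polarities} are as follows:
\begin{center}
\begin{tabular}{l|cc}
 & polarity $+$ & polarity $-$\\ \hline
LE setting & $\mathcal F\cup\{\top\}$ & $\mathcal G\cup\{\bot\}$\\
DLE setting & $\mathcal F\cup\{\top,\wedge\}$ & $\mathcal G\cup\{\bot,\vee\}$
\end{tabular}
\end{center}
Whenever a symbol $h$ of polarity $s$ is under discussion, $s_i$ abbreviates $s\cdot\varepsilon_h(i)$. In each coordinate $i$, an operator $h$ has a \emph{residual} $h_i$, usually written $f^\sharp_i$ or $g^\flat_i$. This is a symbol of the same arity and of polarity $-s_i$, with $\varepsilon_{h_i}(i)=\varepsilon_h(i)$ and $\varepsilon_{h_i}(j)=-\varepsilon_h(i)\varepsilon_h(j)$ for $j\ne i$.

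\emph{Terms} are built like formulas, but may also contain residuals and \emph{placeholders} $x,y,\dots$. A sign given to the root of a term propagates to all its nodes, being multiplied by $\varepsilon_h(i)$ on passing to the $i$th argument of $h$. In an inequality or sequent, the left side is signed $+$ and the right side $-$. Thus $t$ is signed $s$ in $t\le^s u$.

\subsection{Analytic inductive sequents}

A node signed $s$ is \emph{SLR} if it is an operator or residual of polarity $s$, and is a \emph{$\Delta$-adjoint} if it is $\vee^s$ or $\bot^s$. These two cases exclude each other. A term is \emph{$s$-Skeleton} if, when its root is signed $s$, each node other than a letter or placeholder is SLR or a $\Delta$-adjoint. An inequality $t\le u$ is \emph{Skeleton} if $t$ is $+$-Skeleton and $u$ is $-$-Skeleton, and is \emph{definite} if moreover it has no $\Delta$-adjoints.

A formula is \emph{$s$-PIA} if it is $(-s)$-Skeleton. Its \emph{SRR nodes} are the nodes of arity at least $2$ which are SLR when the root is signed $-s$. This is the classification of \cite[Tables 1 and 2]{CGPT}, with constants treated as nullary connectives.

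\begin{definition}\label{def:ai}
A sequent $\varphi\vdash\psi$ is \emph{analytic inductive} if it is obtained from an inequality $\varphi_0\le\psi_0$, its \emph{skeleton}, by substituting a formula $\chi_x$ for each placeholder $x$, in such a way that:
\begin{itemize}
\item[(a)] $\varphi_0\le\psi_0$ is a Skeleton inequality without letters or residuals, in which each placeholder $x$ occurs once, with a sign denoted $s(x)$;
\item[(b)] each $\chi_x$ is $s(x)$-PIA;
\item[(c)] there are a strict partial order $<_\Omega$ on the letters and a sign $\varepsilon(p)$ for each letter, with the following property. Call an occurrence of $p$ \emph{critical} if it is signed $\varepsilon(p)$ in $\varphi\vdash\psi$. If one argument of an SRR node of some $\chi_x$ contains a critical occurrence of $p$, then every occurrence of a letter $q$ in the other arguments is non-critical, and $q<_\Omega p$.
\end{itemize}
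\end{definition}

Clauses (a) and (b) express the usual condition that all branches are good. The nodes $+\bot$ and $-\top$ are PIA formulas, so we give them placeholders and assume that they do not occur in the skeleton. From now on we fix an analytic inductive sequent with any such decomposition. We write $t^\chi$ for the result of substituting $\chi_x$ for each $x$ in $t$.

\subsection{Display calculi for basic normal LE-logics}

Each operator or residual $h$ has a structural counterpart $H$, written $\hat h$ for polarity $+$ and $\check h$ for polarity $-$. A formula is a \emph{structure} of either sign. If $h$ has polarity $s$ and each $\Ups_i$ is a structure of sign $s_i$, then $H(\Ups_1,\dots,\Ups_n)$ is a structure of sign $s$. A sequent $\Pi\vdash\Sigma$ consists of structures of signs $+$ and $-$ respectively.

The calculus $\DLE$ has the identity axioms $p\vdash p$ and the following rules, for each sign $s$, each operator $h$ of polarity $s$, and $k\in\{1,2\}$. The display postulates (Dis) apply in both directions.
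\begin{gather*}
\frac{H(\Ups_1,\dots,\Ups_n)\vdash^s\Xi}
     {\Ups_i\vdash^{s_i}H_i(\Ups_1,\dots,\Ups_{i-1},\Xi,\Ups_{i+1},\dots,\Ups_n)}\ \text{(Dis)}\\[2ex]
\frac{H(\varphi_1,\dots,\varphi_n)\vdash^s\Xi}{h(\varphi_1,\dots,\varphi_n)\vdash^s\Xi}\ \text{(S1)}
\qquad\qquad
\frac{\varphi_1\vdash^s\Xi\qquad\varphi_2\vdash^s\Xi}{\varphi_1\vee^s\varphi_2\vdash^s\Xi}\ \text{(S2)}\\[2ex]
\frac{\Ups_1\vdash^{s_1}\varphi_1\quad\cdots\quad\Ups_n\vdash^{s_n}\varphi_n}
     {H(\Ups_1,\dots,\Ups_n)\vdash^s h(\varphi_1,\dots,\varphi_n)}\ \text{(P1)}
\qquad\qquad
\frac{\Ups\vdash^s\varphi_k}{\Ups\vdash^s\varphi_1\vee^s\varphi_2}\ \text{(P2)}
\end{gather*}
The rules (S1) and (S2) are the \emph{invertible} introduction rules ($f_L$, $g_R$, $\vee_L$, $\wedge_R$), and (P1) and (P2) are the \emph{non-invertible} ones ($f_R$, $g_L$, $\vee_{Rk}$, $\wedge_{Lk}$). The calculus also has Cut and weakening rules for $\hat\top$ and $\check\bot$, which we never use.

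A substructure $\Ups$ of sign $s$ in a sequent can be \emph{displayed}: (Dis) transforms the sequent into one of the form $\Ups\vdash^s\Xi$, where neither $\Xi$ nor the steps taken depend on $\Ups$. Indeed, on the path to $\Ups$, one step passes through a connective $H$, and at most two pass through a connective $H_i$.

\subsection{The distributive setting}

The calculus $\DDLE$ has the identity axioms, Cut, and the rules (Dis), (S1), (P1) for all its operators, which now include $\wedge$ and $\vee$. It also has the usual structural rules for $\hat\wedge$ and $\check\vee$, among them exchange (E), weakening (W) and contraction (C). Here (S2) and (P2) are abbreviations. For $s=+$ they stand for the following derivations, and for $s=-$ for their duals:
\[
\AxiomC{$\varphi_1\vdash\Sigma$}
\AxiomC{$\varphi_2\vdash\Sigma$}
\RLab{P1}\BinaryInfC{$\varphi_1\vee\varphi_2\vdash\Sigma\AOR\Sigma$}
\RLab{C}\UnaryInfC{$\varphi_1\vee\varphi_2\vdash\Sigma$}
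\DisplayProof
\qquad\qquad
\AxiomC{$\Pi\vdash\varphi_k$}
\RLab{W, and E if $k=2$}\UnaryInfC{$\Pi\vdash\varphi_1\AOR\varphi_2$}
\RLab{S1}\UnaryInfC{$\Pi\vdash\varphi_1\vee\varphi_2$}
\DisplayProof
\]
With this convention, everything below applies to both settings.

\subsection{The rules computed by ALBA}

A \emph{system} is a finite multiset of Skeleton inequalities. ALBA rewrites systems by the following steps, in which the finite family $(t_k)$ may be empty.
\begin{description}
\item[Distribution.] Replace a subterm $h(\dots,\bigvee^{s_i}_k t_k,\dots)$, where $h$ is an SLR node signed $s$ and the argument shown is the $i$th, by $\bigvee^{s}_k h(\dots,t_k,\dots)$.
\item[Splitting.] Replace $\bigvee^s_k t_k\le^s u$ by the inequalities $t_k\le^s u$.
\item[Residuation.] Apply (Dis) to one inequality, with $\le$, $h$, $h_i$ in place of $\vdash$, $H$, $H_i$. In the DLE setting exchange may be applied in the same way, since the two residuals of $\wedge$ (and of $\vee$) are customarily identified.
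\item[Ackermann rule.] Suppose that the system consists of inequalities $t_k\le^s p$, where $p$ does not occur in any $t_k$, and of a system $\mathcal T$ in which all occurrences of $p$ are signed $s$. Replace it by $\mathcal T[\bigvee^s_k t_k/p]$.
\end{description}
Each step yields Skeleton inequalities again, and preserves the signs of the occurrences of letters and placeholders.

\begin{definition}\label{def:run}
A \emph{run} on $\varphi\vdash\psi$ first turns the skeleton into definite inequalities $C_1,\dots,C_m$ by distribution and splitting. For each $j$, it then rewrites the \emph{first approximation}
\[
\mathcal A_j:=\{\,x\le^{s(x)}\chi_x\mid x\text{ occurs in }C_j\,\},
\]
which is a system by clause (b), using the four steps in any order. The run is \emph{successful} if each $\mathcal A_j$ is turned into a system $\mathcal P_j$ of definite inequalities without letters. The structural rule $R_j$ then has premises $\mathcal P_j$ and conclusion $C_j$, where $\le$ is replaced by $\vdash$, each connective by its structural counterpart, and each placeholder $x$ by a structure variable $X$.
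\end{definition}

It is well known that successful runs exist \cite{CP,GMPTZ}. We recall the argument for completeness. It is the only place where clause (c) is used.

\begin{lemma}\label{lem:run}
A successful run on $\varphi\vdash\psi$ can be found effectively.
\end{lemma}
\begin{proof}
Any system can be made definite: distribution moves the $\Delta$-adjoints to the roots, and splitting removes them. Each resulting inequality retains at most one argument of each $\Delta$-adjoint. Do this to the skeleton, and then to each $\mathcal A_j$.

If two occurrences of letters now lie in the same inequality, then their branches in $\chi_x$ separate at an SRR node. By (c), if one of them is a critical occurrence of $p$, the other is a non-critical occurrence of some $q<_\Omega p$. Display each critical occurrence by residuation. Since $\chi_x$ is signed $-s(x)$ in $\mathcal A_j$, this gives inequalities $t\le^{\varepsilon(p)}p$ in which $t$ contains only letters below $p$, and all other occurrences of $p$ are signed $\varepsilon(p)$. The Ackermann rule therefore eliminates the letters one by one, along any linear extension of $<_\Omega$: when the turn of $p$ comes, its terms $t$ contain no letters. Finally, make the system definite again.
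\end{proof}

The rules of \cite[Lemma 4.8]{CGPT}, to which the theorem of that paper refers, are the output of this run.

\subsection{Derivations in pre-normal form}

A \emph{Skeleton-derivation} derives a sequent from open leaves by (Dis), (S1) and (S2). A \emph{PIA-derivation} has no open leaves, and uses only identity axioms, (Dis), (P1) and (P2). As in \cite{CGPT}, it may also use exchange in the DLE setting.

\begin{definition}\label{def:prenormal}
A derivation of $\varphi\vdash\psi$ is in \emph{pre-normal form} if it contains one application of each of $R_1,\dots,R_m$, and:
\begin{itemize}
\item[(i)] the part below these applications is a Skeleton-derivation, which introduces the connectives of the skeleton;
\item[(ii)] above each of their premises stands a PIA-derivation, which introduces only connectives of the formulas $\chi_x$;
\item[(iii)] in these applications, each structure variable $X$ is instantiated with $\chi_x$.
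\end{itemize}
\end{definition}

Such a derivation is cut-free. In the LE setting this is \cite[Definition 2.24]{CGPT}. In the DLE setting, unfolding the abbreviations (S2) and (P2) gives the additional clauses on contraction and weakening in \cite[Definition 2.25]{CGPT}.

\section{Properties of the basic display calculi}\label{sec:properties}

In this section we define readings, and prove one lemma for each kind of introduction rule.

\begin{definition}\label{def:readings}
The \emph{readings} of an $s$-Skeleton term $t$ form a set $\rd{t}^s$ of structures of sign $s$, defined by recursion:
\begin{align*}
\rd{x}^s&:=\{\chi_x\},\\
\rd{p}^s&:=\{\,\Ups\mid \Ups\vdash^s p\text{ has a PIA-derivation}\,\},\\
\rd{h(t_1,\dots,t_n)}^s&:=\{\,H(\Ups_1,\dots,\Ups_n)\mid \Ups_i\in\rd{t_i}^{s_i}\text{ for all }i\,\}
   \qquad(h\text{ of polarity }s),\\
\rd{t_1\vee^s t_2}^s&:=\rd{t_1}^s\cup\rd{t_2}^s,\qquad\qquad \rd{\bot^s}^s:=\varnothing .
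\end{align*}
The readings of $t\le u$ are the sequents $\Pi\vdash\Sigma$ with $\Pi\in\rd{t}^+$ and $\Sigma\in\rd{u}^-$, and the readings of a system are those of its members. A system \emph{holds} if each of its readings has a PIA-derivation.
\end{definition}

We take the unions to be disjoint, so that readings are counted with multiplicity. This matters only for counting the applications of the rules $R_j$, and inclusions ignore multiplicities.

\begin{lemma}\label{lem:pia}
If $\xi$ is an $s$-Skeleton formula and $\Ups\in\rd{\xi}^s$, then $\Ups\vdash^s\xi$ has a PIA-derivation.
\end{lemma}
\begin{proof}
By induction on $\xi$. For a letter this is the definition of $\rd{p}^s$, and $\bot^s$ has no readings. If $\xi=h(\xi_1,\dots,\xi_n)$ with $h$ of polarity $s$, then $\Ups=H(\Ups_1,\dots,\Ups_n)$ with $\Ups_i\in\rd{\xi_i}^{s_i}$; apply (P1) to the derivations of the sequents $\Ups_i\vdash^{s_i}\xi_i$. If $\xi=\xi_1\vee^s\xi_2$, then $\Ups\in\rd{\xi_k}^s$ for some $k$; apply (P2) to the derivation of $\Ups\vdash^s\xi_k$.
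\end{proof}

\begin{lemma}\label{lem:skeleton}
Let $t$ be a subterm of the skeleton, signed $s$, and let $Q[t^\chi]$ be a sequent in which $t^\chi$ occurs as a substructure of sign $s$. Then $Q[t^\chi]$ has a Skeleton-derivation whose leaves are the sequents $Q[\Ups]$, one for each $\Ups\in\rd{t}^s$.
\end{lemma}
\begin{proof}
By induction on $t$, for all $Q$. If $t$ is a placeholder, then $Q[t^\chi]$ is itself the only leaf. Otherwise, working upwards, display $t^\chi$, apply (S1) or (S2), and undo the display steps. If $t=t_1\vee^s t_2$, this leads to $Q[t_1^\chi]$ and $Q[t_2^\chi]$, and the induction hypothesis applies to both. If $t=h(t_1,\dots,t_n)$ with $h$ of polarity $s$, it leads to $Q[H(t_1^\chi,\dots,t_n^\chi)]$. Apply the induction hypothesis to $t_1$, then to $t_2$ in each resulting leaf, and so on. This gives one leaf $Q[H(\Ups_1,\dots,\Ups_n)]$ for each choice of readings $\Ups_i\in\rd{t_i}^{s_i}$.
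\end{proof}

\section{Syntactic completeness}\label{sec:completeness}

\subsection{An invariant of ALBA}

\begin{lemma}\label{lem:invariant}
Distribution and splitting do not change the readings of a system. Each of the four steps turns a system which holds into a system which holds.
\end{lemma}
\begin{proof}
\emph{Distribution and splitting.} The readings of an SLR node, and those of an inequality, are formed by choosing one reading of each argument. This operation distributes over unions in each argument.

\emph{Residuation.} In (Dis) and in exchange, each structure variable occurs once in the premise and once in the conclusion, with the same sign. Hence each reading of the new inequality follows from a reading of the old one by a single application of the same rule.

\emph{Ackermann rule.} Suppose that the inequalities $t_k\le^s p$ and the system $\mathcal T$ hold. By the identity axiom, $p\in\rd{p}^{-s}$. So for each $\Ups\in\rd{t_k}^s$, the sequent $\Ups\vdash^s p$ is a reading of $t_k\le^s p$, and therefore has a PIA-derivation. By the definition of $\rd{p}^s$, this says that
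\[
\textstyle\rd{\bigvee^s_k t_k}^s=\bigcup_k\rd{t_k}^s\ \subseteq\ \rd{p}^s .
\]
All occurrences of $p$ in $\mathcal T$ are signed $s$, and the recursive clauses of Definition \ref{def:readings} preserve inclusions. Hence every reading of $\mathcal T[\bigvee^s_k t_k/p]$ is already a reading of $\mathcal T$.
\end{proof}

\subsection{Syntactic completeness for analytic inductive sequents}

For the run of Lemma \ref{lem:run}, the following statement is \cite[Theorem 4.10]{CGPT}.

\begin{thm}\label{thm:main}
Let $\varphi\vdash\psi$ be an analytic inductive sequent of the LE (resp.~DLE) setting, and let $R_1,\dots,R_m$ be the rules computed by any successful run on it. Then $\varphi\vdash\psi$ has a cut-free derivation in pre-normal form in $\DLE$ (resp.~$\DDLE$) extended with $R_1,\dots,R_m$. This derivation can be computed from the run.
\end{thm}
\begin{proof}
Instantiate each structure variable $X$ of $R_j$ with $\chi_x$. A definite inequality without letters has exactly one reading, obtained by making its connectives structural and replacing each $x$ by $\chi_x$. So the conclusion of this instance of $R_j$ is the reading of $C_j$, and its premises are the readings of $\mathcal P_j$.

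By Lemma \ref{lem:skeleton}, applied to $\varphi_0$ and then to $\psi_0$ in each leaf, $\varphi\vdash\psi$ has a Skeleton-derivation whose leaves are the readings of $\varphi_0\le\psi_0$. By Lemma \ref{lem:invariant}, these are the readings of $C_1,\dots,C_m$, that is, the conclusions of our $m$ instances.

A reading of $\mathcal A_j$ has the form $\Ups\vdash^{-s(x)}\chi_x$ with $\Ups\in\rd{\chi_x}^{-s(x)}$. Hence $\mathcal A_j$ holds by Lemma \ref{lem:pia}, and $\mathcal P_j$ holds by Lemma \ref{lem:invariant}. So every premise of our instances has a PIA-derivation.

Together these pieces form a derivation of $\varphi\vdash\psi$. Clauses (i) and (iii) of Definition \ref{def:prenormal} hold by construction. Clause (ii) holds because every formula in a PIA-derivation is a subformula, with the same sign, of a formula in its endsequent, and hence of some $\chi_x$.

For computability, represent a reading by the choices which generate it, including a PIA-derivation for each chosen reading of a letter. The proofs of Lemmas \ref{lem:pia} and \ref{lem:skeleton} are then structural recursions. The proof of Lemma \ref{lem:invariant} derives a reading of the new system by finitely many calls to the procedure for the preceding system. The readings of $\mathcal P_j$ require no choices for letters, so the run is the only input needed.
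\end{proof}

\begin{remark}
Completeness for the logic axiomatized by a set of analytic inductive sequents follows in the usual way. The basic calculus, with Cut, derives the axioms and rules of the basic logic. Derivability is closed under uniform substitution, since $\xi\vdash\xi$ is derivable for every formula $\xi$. Theorem \ref{thm:main} supplies the remaining axioms.
\end{remark}

\begin{example}
In the LE setting, let $\mathcal F=\{\Diamond\}$ and $\mathcal G=\{\Box,\to\}$, with the usual order-types. Write $\blacklozenge$ for the residual of $\Box$, and $\otimes$ for the residual of $\to$ in its second coordinate. Put $\alpha:=\Box p\wedge(p\to q)$. The sequent $\Diamond\alpha\vdash\Box\Diamond q$ is analytic inductive, with skeleton $\Diamond x\le\Box y$, $\chi_x=\alpha$ and $\chi_y=\Diamond q$. One successful run is:
\begin{center}
\begin{tabular}{ll}
$x\le\alpha,\quad \Diamond q\le y$ & first approximation\\
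$\blacklozenge x\le p,\quad p\otimes x\le q,\quad \Diamond q\le y$ & splitting, residuation\\
$\blacklozenge x\otimes x\le q,\quad \Diamond q\le y$ & Ackermann rule for $p$\\
$\Diamond(\blacklozenge x\otimes x)\le y$ & Ackermann rule for $q$
\end{tabular}
\end{center}
So $R_1$ infers $\hat\Diamond X\vdash\check\Box Y$ from $\hat\Diamond(\BDIA X\MAND X)\vdash Y$. The inclusions used at the two Ackermann steps say that $\BDIA\alpha\in\rd{p}^+$ and $\BDIA\alpha\MAND\alpha\in\rd{q}^+$. They correspond to the conclusions of the two applications of (Dis) in the resulting derivation:
\[
\AxiomC{$p\vdash p$}
\RLab{P1}\UnaryInfC{$\Box p\vdash\check\Box p$}
\RLab{P2}\UnaryInfC{$\alpha\vdash\check\Box p$}
\RLab{Dis}\UnaryInfC{$\BDIA\alpha\vdash p$}
\AxiomC{$q\vdash q$}
\RLab{P1}\BinaryInfC{$p\to q\vdash\BDIA\alpha\RARR q$}
\RLab{P2}\UnaryInfC{$\alpha\vdash\BDIA\alpha\RARR q$}
\RLab{Dis}\UnaryInfC{$\BDIA\alpha\MAND\alpha\vdash q$}
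\RLab{P1}\UnaryInfC{$\hat\Diamond(\BDIA\alpha\MAND\alpha)\vdash\Diamond q$}
\RLab{$R_1$}\UnaryInfC{$\hat\Diamond\alpha\vdash\check\Box\Diamond q$}
\RLab{S1}\UnaryInfC{$\hat\Diamond\alpha\vdash\Box\Diamond q$}
\RLab{S1}\UnaryInfC{$\Diamond\alpha\vdash\Box\Diamond q$}
\DisplayProof
\]
\end{example}

\section{Conclusions}\label{sec:conclusions}

\paragraph{Main contribution}
The syntactic completeness theorem of \cite{CGPT}, including pre-normal form and effectiveness, follows from two structural inductions and an inspection of the steps of ALBA. The proof uses no closed form for the rules or the minimal valuations, no lemma on iterated residuals, and no cut elimination. The dependency order serves only to show that ALBA succeeds, and plays no part in the construction of the derivation.

\paragraph{Scope}
Like the original theorem, Theorem \ref{thm:main} covers all LE- and DLE-signatures, and both definite and non-definite axioms. In addition, it holds for any order of the steps in a run. We have not treated inductive axioms which are not analytic, for which higher-level rules are generated in \cite{Inception}.

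\paragraph{Runs and derivations}
It is asked in \cite[Section 5]{CGPT} whether information about the derivation of an axiom can be obtained directly from a successful run of ALBA. Lemma \ref{lem:invariant} shows that the whole derivation can. The lemma has the form of a soundness argument for the steps of ALBA, with PIA-derivability in place of the order of an algebra. Only the direction of Ackermann's lemma which follows from monotonicity is needed, and here it reduces to an inclusion of sets. This is why Cut never appears.

\end{document}
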